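\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand\G{\mathbb{G}}
\newcommand\A{\mathbb{A}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\p{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\newcommand\bm{\mathbf{m}}
\newcommand\bw{\mathbf{w}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem*{Untheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
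\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Chow groups of weighted and multi-weighted blow-ups]{The integral Chow groups of weighted and multi-weighted blow-ups of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral Chow groups of a regular weighted blow-up of any algebraic stack of finite type over any field. We determine the kernel at the left end of the key sequence, together with the optimal bound on its exponent. The presentation extends to multi-weighted blow-ups, and gives their Chow rings in the smooth case. Finally, we prove the key sequence for arbitrary centers on smooth stacks with affine stabilizers, and show that it can fail for a non-regular center on a singular variety.
\end{abstract}

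\maketitle

\section{Introduction}

Let $Y$ be an algebraic stack of finite type over a field, and let $f:\tilde Y\to Y$ be the stack-theoretic weighted blow-up along a center supported on $X\subset Y$. Its exceptional divisor $\tilde X$ sits in a commutative square
$$\begin{tikzcd}
\tilde X \arrow[r, "j"] \arrow[d, "g"] & \tilde Y \arrow[d, "f"] \\
X \arrow[r, "i"] & Y.
\end{tikzcd}$$

For an ordinary blow-up of a scheme along a regular embedding, the key sequence \cite[Proposition 6.7]{fulton} computes $A_*(\tilde Y)$ with no assumption on singularities or on the characteristic. Weighted blow-ups were studied with rational coefficients in \cite{MM}. The integral key sequence and Chow ring are due to Arena and Obinna \cite[Theorems 6.1 and 6.4, Section 7]{AO}, who assume that $X$ and $Y$ are smooth, that they are quotient stacks, and that the characteristic is $0$. For later work on Chow rings in the smooth setting see \cite{KLWX,AS,AL}. A $K$-theoretic counterpart, for smooth stacks with the resolution property, is proved in \cite{ACLP}.

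We first remove all three assumptions and complete the sequence on the left. Chow groups are those of Kresch \cite{kresch}. Suppose that the center is \emph{regular}, that is, locally given by a regular sequence with positive weights $a_1,\dots,a_d$. Let $P(t)$ be the $\G_m$-equivariant top Chern class of its weighted normal bundle, and put
$$\Ann P=\{\gamma\in A_*(X)[t] : P(t)\gamma=0\}.$$

\begin{Untheorem}[\ref{key} Key sequence]
For a regular center on any stack $Y$ over any field, there is an exact sequence
$$0\to K\to A_*(X)\xrightarrow{(f^!,-i_*)}A_*(\tilde X)\oplus A_*(Y)\xrightarrow{j_*+f^*}A_*(\tilde Y)\to 0.$$
Here $A_*(\tilde X)=A_*(X)[t]/P(t)A_*(X)[t]$, the map $f^!$ is multiplication by $(P(t)-P(0))/t$, and
$$K=\frac{\{\gamma\in\Ann P : i_*\gamma(0)=0\}}{t\cdot\Ann P}$$
maps to $A_*(X)$ by $\gamma\mapsto\gamma(0)$.
\end{Untheorem}

It was observed in \cite[Example 6.2]{AO} that the kernel can be nonzero, and it vanishes once the weights are inverted. We find exactly how large its exponent can be.

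\begin{Untheorem}[\ref{exponent} Exponent of the kernel]
If $X$ has affine stabilizers, the classes in $K$ of codimension $p\ge1$ in $X$ are killed by
$$a_1\cdots a_d\cdot\lcm(a_1,\dots,a_d)^{p-1}.$$
For every $p$ and all weights this is optimal, already for smooth complex varieties.
\end{Untheorem}

The key sequence comes from a formula for blowing up several weighted centers at once. Consider finitely many centers, indexed by a set $\Lambda$, which are locally monomial in a common regular sequence. For $S\subset\Lambda$ let $X_S$ be the intersection of the corresponding supports, with $X_\emptyset=Y$. Write $[\bm]\subset\Lambda$ for the support of $\bm\in\N^\Lambda$, and set
$$\cA(Y)=\bigoplus_{\bm\in\N^\Lambda}A_*(X_{[\bm]})\,t^{\bm}.$$
Let $\cA_S(Y)$ be the sum of the terms with $[\bm]\supset S$. A \emph{multi-weighted blow-up} $\tilde Y$ is specified by a set $\cF$ of pairs of subsets of $\Lambda$ (Definition \ref{mwdef}). This notion includes the multi-weighted blow-ups along monomial ideals of Abramovich and Quek \cite[Section 2.1]{AQ}.

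\begin{Untheorem}[\ref{main} Chow ring of a multi-weighted blow-up]
For any stack $Y$ over any field,
$$A_*(\tilde Y)\cong\frac{\cA(Y)}{\sum_{(S,T)\in\cF}\rho_T\big(\cA_S(X_T)\big)},$$
where the maps $\rho_T$ are given by pushforwards and equivariant top Chern classes as in \eqref{rho}. If all the $X_S$ are smooth with affine stabilizers, this is an isomorphism of rings, for the product that restricts coefficients and multiplies monomials.
\end{Untheorem}

With one center this extends \cite[Theorem 6.4]{AO}. With monomial centers it gives a Stanley--Reisner presentation with coefficients in the Chow groups of the strata (Corollary \ref{toroidal}), a relative form of Iwanari's theorem on toric stacks \cite{Iwanari}. For iterated ordinary blow-ups along arrangements, see \cite{GGG}.

It remains to ask whether the center has to be regular.

\begin{Untheorem}[\ref{arbitrary} Arbitrary centers]
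If $Y$ is smooth with affine stabilizers, then for every weighted center the sequence
$$A_*(X)\xrightarrow{(f^!,-i_*)}A_*(\tilde X)\oplus A_*(Y)\xrightarrow{j_*+f^*}A_*(\tilde Y)\to 0$$
is exact, where $f^!$ is the refined Gysin map.
\end{Untheorem}

In this generality we do not give a closed formula for $f^!$. For ordinary blow-ups with non-regular centers, compare \cite[Section 4]{GS}. Thus either the smoothness of $Y$ or the regularity of the center can be dropped. Example \ref{nodal} shows that they cannot both be dropped, and Example \ref{operational} shows that the ring presentation does not extend to operational Chow rings of singular varieties.

Our method for regular centers differs from that of \cite{AO}. A weighted blow-up is an open substack of the quotient by $\G_m$ of the deformation to the weighted normal cone \cite{QR,Wlodarczyk}, and multigraded Rees algebras play the same role in \cite{AQ}. We compute the Chow groups of this larger stack and then apply excision. The computation uses an idea of Atiyah and Bott \cite{AB}, known for Chow rings as the patching lemma \cite{DLV}: an excision sequence is short exact when the Euler class of the closed stratum is not a zero divisor.

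\setcounter{tocdepth}{1}
\tableofcontents

\section{Intersection theory on algebraic stacks}

Fix a field $k$. A \emph{stack} is an algebraic stack of finite type over $k$ with quasi-compact and separated diagonal. A \emph{global quotient} is the quotient of an algebraic space by a linear algebraic group. Ranks and codimensions may be locally constant, in which case operations are performed on each connected component.

We recall the properties of Kresch's Chow groups that we need. For global quotients these groups agree with those of \cite{EG}.

\begin{proposition}[{\cite[Theorem 2.1.12, Section 3.1, Proposition 3.5.9]{kresch}}]\label{facts}
\leavevmode
\begin{enumerate}
\item The groups $A_r(Y)$ depend only on $Y_{red}$ and vanish for $r>\dim Y$. They have compatible flat pullbacks, projective pushforwards and Chern class operators.
\item For $Z\subset Y$ closed, $A_*(Z)\to A_*(Y)\to A_*(Y\smallsetminus Z)\to0$ is exact.
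\item Pullback to a vector bundle is an isomorphism, and the projective bundle formula holds.
\item Regular embeddings have functorial refined Gysin maps, compatible with the operations in (1). If $i$ is a closed section of a smooth morphism $q$, then $i^!q^*=\mathrm{id}$. If $i':X'\to Y'$ is the base change of $i:X\to Y$ along a closed embedding $v:Y'\to Y$, and $i,i'$ are both regular, then
$$i^!v_*\gamma=v'_*\big(c_{top}(v'^*N_i/N_{i'})\cap i'^!\gamma\big),\qquad v':X'\to X.$$
\item A stack with affine stabilizers is stratified by global quotients. If it is also smooth, its Chow groups form a ring $A^*(Y)$, and pullbacks are ring homomorphisms.
\end{enumerate}
\end{proposition}

The identity in (4) is the excess intersection formula. As for schemes, it holds because the refined Gysin map is defined by specialization to the normal cone, which here is the subbundle $N_{i'}\subset v'^*N_i$.

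\begin{lemma}\label{torsor}
If $B\to X$ is a torsor under a vector bundle $F$, the pullback $A_*(X)\to A_*(B)$ is an isomorphism.
\end{lemma}

\begin{proof}
The torsor corresponds to an extension $0\to F\to F'\to\cO\to0$, and $B=\p(F')\smallsetminus\p(F)$. The divisor $\p(F)$ has class $h=c_1(\cO(1))$. By the projective bundle formula the image of $A_*(\p(F))$ is $\bigoplus_{1\le e\le \operatorname{rk}F}h^eA_*(X)$. Now apply excision.
\end{proof}

Let $L$ be the universal line bundle on $B\G_m$ and $t=c_1(L)$. Let $\Theta\cong[\A^1/\G_m]$ be the total space of $L^{-1}$, with its tautological section $s$. For a finite set $S$, the powers $B\G_m^S$ and $\Theta^S$ carry objects $L_\lambda,t_\lambda,s_\lambda$ for $\lambda\in S$. We write $t_S$ for the list of these variables $t_\lambda$, and $t^S$ for their product.

\begin{lemma}\label{theta}
For every stack $X$ we have
$$A_*(X)[t_S]\cong A_*(X\times B\G_m^S)\cong A_*(X\times\Theta^S).$$
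For the zero section $z:X\times B\G_m^S\to X\times\Theta^S$, the map $z^!$ is the identity and $z_*$ is multiplication by $(-1)^{|S|}t^S$. Restriction to the open substack $\{s_\lambda\ne0\}=X\times\Theta^{S\smallsetminus\lambda}$ sets $t_\lambda=0$.
\end{lemma}

\begin{proof}
For the first isomorphism we may assume $|S|=1$. The complement of the zero section in the bundle $L^{\oplus(e+1)}$ over $X\times B\G_m$ is $X\times\p^e$. For fixed $r$ and large $e$, Proposition \ref{facts}(1)--(3) gives
$$A_r(X\times B\G_m)\cong A_{r+e+1}(X\times\p^e)\cong\bigoplus_{m\ge0}A_{r+1+m}(X)t^m.$$
The second isomorphism and the formulas for $z$ follow from (3) and (4), since $X\times\Theta^S$ is the vector bundle $\bigoplus L_\lambda^{-1}$. Finally, $L_\lambda$ is trivial where $s_\lambda\neq0$.
\end{proof}

\section{Weighted centers and their Rees stack}

In this section we describe the stack in which all our blow-ups are open, together with its strata and their normal bundles.

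\subsection{Systems of centers}

\begin{definition}[{cf.\ \cite{QR}}]
A \emph{weighted center} on $Y$ is a descending sequence of ideals $(I_m)_{m\in\Z}$ such that $I_m=\cO_Y$ for $m\le0$, $I_mI_{m'}\subset I_{m+m'}$, and $\bigoplus I_m$ is an algebra of finite type. Its \emph{support} is $V(I_1)$.
\end{definition}

\begin{definition}\label{regular}
A finite system $(I^\lambda_\bullet)_{\lambda\in\Lambda}$ of centers is \emph{regular} if $Y$ has a smooth cover by schemes $W$, called \emph{charts}, with the following property. There are a flat morphism $(x_1,\dots,x_n):W\to\A^n$ and vectors $\ba_\lambda=(a_{\lambda1},\dots,a_{\lambda n})\in\N^n$ such that
$$I^\lambda_m\cO_W=(x^{\be} : \ba_\lambda\cdot\be\ge m)\qquad\text{for all }\lambda,m.$$
\end{definition}

For one center this is the usual notion of a regular weighted embedding. Indeed, by the local criterion for flatness, functions vanishing at a point form a regular sequence there if and only if they define a map to affine space that is flat at that point. Away from the support one can use a chart with an invertible coordinate.

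Let $X_\lambda$ be the support of $I^\lambda_\bullet$ and $X_S=\bigcap_{\lambda\in S}X_\lambda$. On a chart put
$$J(S)=\{i : a_{\lambda i}>0\text{ for some }\lambda\in S\}.$$
Then $X_S$ is cut out by the $x_i$ with $i\in J(S)$. Hence all inclusions $X_{S\cup T}\subset X_S$ are regular embeddings. The \emph{restricted system} $(I^\lambda_\bullet\cO_{X_T})_{\lambda\in\Lambda}$ on $X_T$ is again regular, with coordinates $x_i$ for $i\notin J(T)$.

\subsection{The Rees stack}

\begin{definition}
The \emph{Rees stack} of a system of centers is $\cD=[\Spec_Y(R)/\G_m^\Lambda]$, where
$$R=\bigoplus_{\bm\in\Z^\Lambda}\Big(\bigcap_{\lambda}I^\lambda_{m_\lambda}\Big)u^{\bm}\subset\cO_Y[u_\lambda^{\pm1}:\lambda\in\Lambda].$$
Elements of degree $\bm$ are sections of $L^{\bm}=\bigotimes L_\lambda^{m_\lambda}$. The elements $s_\lambda=u_\lambda^{-1}$ define a morphism $\cD\to Y\times\Theta^\Lambda$. Let $E_\lambda\subset\cD$ be cut out by $s_\lambda$, and let $V_\lambda\subset\cD$ be cut out by all homogeneous elements with $m_\lambda>0$. Put $E_S=\bigcap_{\lambda\in S}E_\lambda$ and $V_S=\bigcap_{\lambda\in S}V_\lambda$, with $E_\emptyset=V_\emptyset=\cD$.
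\end{definition}

For one center, regular or not, the weighted blow-up is $\tilde Y=\cD\smallsetminus V$ and its exceptional divisor is $\tilde X=E\smallsetminus V$; see \cite{QR}. Until Section \ref{arbsection} all systems are regular.

\begin{definition}\label{mwdef}
Let $\cF$ be a set of pairs of subsets of $\Lambda$. The associated \emph{multi-weighted blow-up} of $Y$ is
$$\tilde Y=\cD\smallsetminus\bigcup_{(S,T)\in\cF}(E_S\cap V_T).$$
We impose no condition on $\cF$, so $\tilde Y\to Y$ need not be proper.
\end{definition}

Let $\cD_S\subset\cD$ be the open substack where $s_\lambda\ne0$ for all $\lambda\notin S$, and let $\cN_S=E_S\cap\cD_S$. Inverting $s_\lambda$ forgets the center $I^\lambda_\bullet$, so $\cD_S$ is the Rees stack of the subsystem indexed by $S$. The $\cN_S$ form a stratification of $\cD$, with $\cN_\emptyset=\cD_\emptyset=Y$.

\begin{lemma}\label{geometry}
Let $S,T\subset\Lambda$. On a chart put $x_i'=x_i\prod_\lambda u_\lambda^{a_{\lambda i}}$.
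\begin{enumerate}
\item We have $R|_W=\cO_W[s_\lambda,x_i']/(x_i-x_i'\prod_\lambda s_\lambda^{a_{\lambda i}})$, and this is flat over $k[s_\lambda,x_i']$.
\item The embedding $v_T:V_T\to\cD$ is regular, with equations $x_i'$ for $i\in J(T)$. It identifies $V_T$ with the Rees stack of the restricted system on $X_T$, compatibly with the $L_\lambda$, $E_\lambda$ and $V_\lambda$.
\item The map $\cD_S\to Y\times\Theta^S$ induces an isomorphism $V_{S\cup T}\cap\cD_S\cong X_{S\cup T}\times\Theta^S$.
\item We have $\cN_S=[\Spec_{X_S}(B)/\G_m^S]$ for a graded algebra $B$. On a chart, $B$ is the polynomial algebra on the $x_i'$ with $i\in J(S)$, and $x_i'$ has degree $(a_{\lambda i})_{\lambda\in S}$. The intersection $\cN_S\cap V_S$ is the zero section $X_S\times B\G_m^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finite intersections of ideals commute with flat pullback, so for (1) we may take $W=\A^n$. Then $R$ has a basis consisting of the $x^{\be}u^{\bm}$ with $m_\lambda\le\ba_\lambda\cdot\be$ for all $\lambda$. These are exactly the monomials in the $s_\lambda$ and $x_i'$.

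A monomial with $m_\lambda>0$ is divisible by some $x_i'$ with $a_{\lambda i}>0$, which gives the equations in (2). There is a natural graded map from $R$ to the Rees algebra of the restricted system. By (1), applied to both systems, it is surjective with kernel $(x_i' : i\in J(T))$.

By (2), the stack in (3) is the Rees stack of the centers indexed by $S$, restricted to $X_{S\cup T}$. There $I^\lambda_m$ becomes zero for $m>0$, so the Rees algebra is $\cO[s_\lambda:\lambda\in S]$. For (4), apply (1) to the subsystem $S$ and set every $s_\lambda$ to $0$.
\end{proof}

In particular we have regular embeddings and smooth projections
$$\sigma_S:X_S\times\Theta^S\to\cD_S,\qquad q_S:\cN_S\to X_S\times B\G_m^S.$$
The map $q_S$ need not be a vector bundle. As in \cite[Section 3]{AO}, we handle this by filtering by weight.

\begin{lemma}\label{homotopy}
The pullback $q_S^*:A_*(X_S)[t_S]\to A_*(\cN_S)$ is an isomorphism. Its inverse is the Gysin map of the zero section.
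\end{lemma}

\begin{proof}
Grade $B$ by total degree, so that every variable has positive degree. Let $B^{(e)}$ be the subalgebra generated in degrees at most $e$. On a chart it is the polynomial algebra on the variables of degree at most $e$. Thus $F_e=B_e/B^{(e-1)}_e$ is locally free. To extend an algebra homomorphism from $B^{(e-1)}$ to $B^{(e)}$ is the same as to extend the induced linear map from $B^{(e-1)}_e$ to $B_e$. Hence $\Spec B^{(e)}\to\Spec B^{(e-1)}$ is a $\G_m^S$-equivariant torsor under the pullback of $F_e^\vee$. Since $B^{(0)}=\cO_{X_S}$ and $B^{(e)}=B$ for large $e$, Lemmas \ref{torsor} and \ref{theta} give the first assertion. The second follows from Proposition \ref{facts}(4).
\end{proof}

\subsection{Equivariant Chern classes}

The \emph{weighted normal bundle} $N_S$ is the normal bundle of the zero section of $\cN_S$. It is a vector bundle on $X_S\times B\G_m^S$. Its restriction to $X_{S\cup T}\times B\G_m^S$ contains, as a subbundle, the corresponding bundle for the restricted system on $X_T$. Let $N_{S,T}$ be the quotient. On a chart, its dual has the basis $x_i'$ for $i\in J(S)\cap J(T)$.

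\begin{definition}
Write $N_{S,T}=\bigoplus_{\bw\in\N^S}N^{\bw}\otimes L^{\bw}$, where $N^{\bw}$ is a bundle of rank $r_{\bw}$ on $X_{S\cup T}$. We set
$$P_{S,T}(t)=c_{top}(N_{S,T})=\prod_{\bw}\ \sum_{e=0}^{r_{\bw}}c_e(N^{\bw})\Big(\sum_{\lambda\in S}w_\lambda t_\lambda\Big)^{r_{\bw}-e}.$$
This is an operator on $A_*(X_{S\cup T})[t_S]$. It equals $1$ if $S$ or $T$ is empty.
\end{definition}

For one center we write $P(t)=P_{\Lambda,\Lambda}(t)$. This is the polynomial $c_{top}^{\G_m}(\cN_XY)(t)$ of \cite{AO}.

\section{Chow groups of the Rees stack}

We now compute $A_*(\cD)$, and the images in it of the Chow groups of the $E_S$ and the $V_T$. Recall that
$$\cA(Y)=\bigoplus_{\bm\in\N^\Lambda}A_*(X_{[\bm]})t^{\bm},\qquad\cA_S(Y)=\bigoplus_{[\bm]\supset S}A_*(X_{[\bm]})t^{\bm}.$$
For $\alpha\in A_r(X_{[\bm]})$ we give $\alpha t^{\bm}$ the dimension $r+\codim X_{[\bm]}-\sum m_\lambda$. The same definitions for the restricted system give $\cA(X_T)=\bigoplus A_*(X_{[\bm]\cup T})t^{\bm}$ and its subgroups $\cA_S(X_T)$.

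Write $\alpha|_{X_S}$ for Gysin restriction to $X_S$. For $\xi=\sum\xi_{\bm}t^{\bm}\in\cA(Y)$ put
$$\xi_S=\sum_{[\bm]\subset S}\xi_{\bm}|_{X_S}\,t^{\bm}\in A_*(X_S)[t_S].$$
The map $\xi\mapsto(\xi_S)_S$ identifies $\cA(Y)$ with the group of families satisfying
\begin{equation}\label{compatible}
\xi_S|_{t_\lambda=0}=\xi_{S\smallsetminus\lambda}|_{X_S}\qquad\text{for all }\lambda\in S\subset\Lambda.
\end{equation}
The inverse takes $\xi_{\bm}$ to be the coefficient of $t^{\bm}$ in the member indexed by $S=[\bm]$.

\begin{theorem}\label{rees}
There is an isomorphism $\Phi:A_*(\cD)\to\cA(Y)$ with
$$\Phi(\eta)_S=\sigma_S^!(\eta|_{\cD_S})\qquad\text{for all }S.$$
It carries the image of $A_*(E_S)$ onto $\cA_S(Y)$.
\end{theorem}

\begin{proof}
Let $\lambda\in S$. By Lemma \ref{geometry}(3), the restriction of $\sigma_S$ to the locus $s_\lambda\ne0$ is the composite
$$X_S\times\Theta^{S\smallsetminus\lambda}\to X_{S\smallsetminus\lambda}\times\Theta^{S\smallsetminus\lambda}\to\cD_{S\smallsetminus\lambda}.$$
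Lemma \ref{theta} and functoriality of Gysin maps give \eqref{compatible}, so $\Phi$ is well defined.

Next consider the Cartesian square
$$\begin{tikzcd}
X_S\times B\G_m^S \arrow[r] \arrow[d,"z"] & \cN_S \arrow[d,"\iota_S"]\\
X_S\times\Theta^S \arrow[r,"\sigma_S"] & \cD_S.
\end{tikzcd}$$
Its horizontal maps are regular embeddings of the same codimension. Proposition \ref{facts}(4) and Lemma \ref{theta} give
\begin{equation}\label{euler}
\sigma_S^!\,\iota_{S*}\,q_S^*\gamma=z_*\gamma=(-1)^{|S|}t^S\gamma\qquad\text{for }\gamma\in A_*(X_S)[t_S].
\end{equation}
By Lemma \ref{homotopy}, the map $\sigma_S^!\iota_{S*}$ is therefore an isomorphism from $A_*(\cN_S)$ onto $t^SA_*(X_S)[t_S]$.

Let $\cU$ be a collection of subsets of $\Lambda$ that is closed under passing to larger subsets. Let $E_{\cU}=\bigcup_{S\in\cU}E_S$, and let $\cA_{\cU}$ be the sum of the terms of $\cA(Y)$ with $[\bm]\in\cU$. If $S\notin\cU$, then $E_{\cU}$ is disjoint from $\cD_S$. So pushforward followed by $\Phi$ maps $A_*(E_{\cU})$ into $\cA_{\cU}$. We show by induction on $|\cU|$ that this map is bijective. The empty case is trivial.

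Choose $S$ minimal in $\cU$, and put $\cU'=\cU\smallsetminus\{S\}$. Then $E_{\cU}\smallsetminus E_{\cU'}=E_{\cU}\cap\cD_S=\cN_S$, and we get a commutative diagram with exact rows
$$\begin{tikzcd}[column sep=1.6em]
 & A_*(E_{\cU'}) \arrow[r]\arrow[d] & A_*(E_{\cU}) \arrow[r]\arrow[d] & A_*(\cN_S) \arrow[r]\arrow[d,"\sigma_S^!\iota_{S*}"] & 0\\
0 \arrow[r] & \cA_{\cU'} \arrow[r] & \cA_{\cU} \arrow[r] & t^SA_*(X_S)[t_S] \arrow[r] & 0,
\end{tikzcd}$$
where the lower surjection is $\xi\mapsto\xi_S$. The outer vertical maps are bijective, so the middle one is bijective by the snake lemma. Taking for $\cU$ all subsets containing a given $S$ proves the last assertion of the theorem. The case $S=\emptyset$ shows that $\Phi$ is an isomorphism.
\end{proof}

By Lemma \ref{geometry}(2), the theorem also identifies $A_*(V_T)$ with $\cA(X_T)$.

\begin{proposition}\label{push}
Under these identifications, $v_{T*}$ is the map $\rho_T:\cA(X_T)\to\cA(Y)$ determined by
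\begin{equation}\label{rho}
\rho_T(\gamma)_S=(i_{S,T})_*\big(P_{S,T}(t)\,\gamma_S\big)\qquad\text{for all }S\subset\Lambda,
\end{equation}
where $i_{S,T}:X_{S\cup T}\to X_S$ is the inclusion.
\end{proposition}

\begin{proof}
By Lemma \ref{geometry}(3), the square
$$\begin{tikzcd}
X_{S\cup T}\times\Theta^S \arrow[r] \arrow[d] & V_T\cap\cD_S \arrow[d,"v_T"]\\
X_S\times\Theta^S \arrow[r,"\sigma_S"] & \cD_S
\end{tikzcd}$$
is Cartesian. Its top row is the embedding $\sigma_S$ for the restricted system. The excess bundle restricts to $N_{S,T}$ on $X_{S\cup T}\times B\G_m^S$. Since $z^!$ is the identity in Lemma \ref{theta}, the top Chern class of the excess bundle acts as $P_{S,T}(t)$. Now \eqref{rho} is the excess intersection formula.
\end{proof}

\section{The Chow ring of a multi-weighted blow-up}

In this section we deduce the presentation, and then spell it out for one center and for monomial centers.

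\subsection{The presentation}

\begin{theorem}[Chow ring of a multi-weighted blow-up]\label{main}
Let $Y$ be a stack over any field with a regular system of centers, and let $\tilde Y$ be the multi-weighted blow-up associated with $\cF$. Then
$$A_*(\tilde Y)\cong\frac{\cA(Y)}{\sum_{(S,T)\in\cF}\rho_T\big(\cA_S(X_T)\big)}.$$
If all the $X_S$, including $Y$, are smooth with affine stabilizers, this is a ring isomorphism for the product
$$(\alpha t^{\bm})(\beta t^{\bm'})=\big(\alpha|_{X_{[\bm+\bm']}}\cdot\beta|_{X_{[\bm+\bm']}}\big)\,t^{\bm+\bm'}.$$
In that case $t_\lambda=-[E_\lambda]$, and the summand $A^*(Y)t^0$ maps to $A^*(\tilde Y)$ by pullback.
\end{theorem}

\begin{proof}
By excision, $A_*(\tilde Y)$ is the quotient of $A_*(\cD)$ by the image of the Chow group of $\bigcup(E_S\cap V_T)$. Excision and induction also show that the Chow group of a finite union of closed substacks is generated by the images of their Chow groups. Theorem \ref{rees}, applied to $X_T$, identifies the image of $A_*(E_S\cap V_T)$ in $A_*(V_T)$ with $\cA_S(X_T)$. Proposition \ref{push} now gives the presentation.

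Suppose that the $X_S$ are smooth with affine stabilizers. Each $\cN_S$ is then smooth, and it is cut out in $\cD_S$ by a regular sequence. The $\cN_S$ cover $\cD$, so $\cD$ is smooth. It has affine stabilizers because it is affine over $Y\times B\G_m^\Lambda$. The maps $\sigma_S^!$ are ring homomorphisms. The maps $\xi\mapsto\xi_S$ are ring homomorphisms for the stated product, and they are jointly injective. Hence $\Phi$ is a ring isomorphism. The last assertion is checked by pulling back along each $\sigma_S$.
\end{proof}

\begin{corollary}[Chow groups of a weighted blow-up]\label{single}
For a regular center on any stack $Y$,
$$A_*(\tilde Y)\cong\frac{A_*(Y)\times_{A_*(X)}A_*(X)[t]}{\{(i_*\gamma(0),\,P(t)\gamma) : \gamma\in A_*(X)[t]\}}.$$
The fiber product is taken with respect to $i^!$ and evaluation at $t=0$.
\end{corollary}

\begin{proof}
Take $|\Lambda|=1$ and $\cF=\{(\emptyset,\Lambda)\}$, and use \eqref{compatible} and \eqref{rho}.
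\end{proof}

\subsection{An example: toroidal modifications}

Let $D_1,\dots,D_n$ be effective Cartier divisors on $Y$ that define a flat morphism $Y\to\Theta^n$. For instance, they may be the components of a simple normal crossings divisor. Let $(\ba_\lambda)_{\lambda\in\Lambda}$ be finitely many nonzero vectors in $\N^n$, among them the standard basis vectors $\ba_{\lambda_1},\dots,\ba_{\lambda_n}$. They define monomial centers with supports $X_\lambda=\bigcap_{a_{\lambda i}>0}D_i$. They also define a morphism $\Theta^\Lambda\to\Theta^n$, by $x_i=\prod_\lambda s_\lambda^{a_{\lambda i}}$.

For a simplicial complex $\Delta$ on $\Lambda$, let $\Theta^\Delta\subset\Theta^\Lambda$ be the open substack where $\{\lambda:s_\lambda=0\}$ is a face of $\Delta$. Put
$$\tilde Y=Y\times_{\Theta^n}\Theta^\Delta.$$
This covers root stacks along the $D_i$ and stacky simplicial subdivisions. It also covers the multi-weighted blow-ups of \cite[Section 2.1]{AQ}, for which the faces of $\Delta$ are the sets of rays lying in a common cone of a normal fan.

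For $\alpha\in A_*(X_S\cap D_i)$ define $D_i\star\alpha\in A_*(X_S)$ as follows. It is the pushforward of $\alpha$ if $i\notin J(S)$, and it is $c_1(\cO(D_i))\cap\alpha$ if $i\in J(S)$.

\begin{corollary}\label{toroidal}
The group $A_*(\tilde Y)$ is the quotient of $\cA(Y)$ by the summands with $[\bm]\notin\Delta$ and by the elements
$$\Big(D_i\star\alpha+\sum_{\lambda:\,a_{\lambda i}>0}a_{\lambda i}\,\alpha|_{X_{[\bm]}\cap X_\lambda}\,t_\lambda\Big)t^{\bm},\qquad\alpha\in A_*(X_{[\bm]}\cap D_i).$$
Suppose also that the $X_S$ are smooth with affine stabilizers, and that each restriction $A^*(Y)\to A^*(X_S)$ is surjective, with kernel $H_S$. Then
$$A^*(\tilde Y)\cong\frac{A^*(Y)[t_\lambda:\lambda\in\Lambda]}{\big(t^SH_S\ \ (S\subset\Lambda),\quad t^S\ \ (S\notin\Delta),\quad[D_i]+\sum_\lambda a_{\lambda i}t_\lambda\big)}.$$
\end{corollary}

\begin{proof}
The system is regular, with charts given by a smooth cover of $Y\times_{\Theta^n}\A^n$. By Lemma \ref{geometry}(1), $\cD$ classifies line bundles $L_\lambda$, sections $s_\lambda$ of $L_\lambda^{-1}$, and sections $x_i'$ of $\cO(D_i)\otimes\bigotimes L_\lambda^{a_{\lambda i}}$, such that $x_i'\prod s_\lambda^{a_{\lambda i}}$ is the canonical section of $\cO(D_i)$. Removing the loci $V_{\lambda_i}=\{x_i'=0\}$ leaves $Y\times_{\Theta^n}\Theta^\Lambda$. So $\tilde Y$ is associated with the pairs $(\emptyset,\{\lambda_i\})$ and the pairs $(S,\emptyset)$ with $S\notin\Delta$. The latter pairs kill the summands with $[\bm]\notin\Delta$.

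We have $P_{S,\{\lambda_i\}}=c_1(\cO(D_i))+\sum_{\lambda\in S}a_{\lambda i}t_\lambda$ if $i\in J(S)$, and $P_{S,\{\lambda_i\}}=1$ otherwise. For $S\supset[\bm]$, Proposition \ref{facts}(4) gives $(D_i\star\alpha)|_{X_S}=D_i\star(\alpha|_{X_S\cap D_i})$. Comparison with \eqref{rho} shows that the displayed element is $\rho_{\{\lambda_i\}}(\alpha t^{\bm})$.

Under the additional hypotheses, $\cA(Y)=A^*(Y)[t_\Lambda]/(t^SH_S)$. If $\alpha$ is the restriction of $\beta\in A^*(Y)$, the displayed element is $([D_i]+\sum a_{\lambda i}t_\lambda)\beta t^{\bm}$.
\end{proof}

The second formula is a toroidal analogue of Keel's formula \cite{Keel}, whose weighted version is \cite[Corollary 6.5]{AO}.

\section{The key sequence and its kernel}

We return to one regular center, of codimension $d\ge1$ and with weights $a_1,\dots,a_d$. Put $a=a_1\cdots a_d$ and $\ell=\lcm(a_1,\dots,a_d)$. The polynomial $P(t)$ has leading term $at^d$. It is the top Chern class of the normal bundle of $V\cong X\times\Theta$ in $\cD$, so restricting to $s\neq0$ gives $P(0)=c_d(N_XY)$.

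Define $f^*\beta$ to be the image of $\beta t^0\in\cA(Y)$ in $A_*(\tilde Y)$. This makes sense for every $Y$, and by Theorem \ref{main} it is the usual pullback in the smooth case. Following the formula proved in \cite[Section 5]{AO}, define
$$f^!\alpha=\frac{P(t)-P(0)}{t}\cap g^*\alpha.$$

\subsection{The exact sequence}

\begin{theorem}[Key sequence]\label{key}
For a regular center on any stack $Y$ over any field, we have $A_*(\tilde X)=A_*(X)[t]/P(t)A_*(X)[t]$, and the sequence
$$0\to K\xrightarrow{\gamma\mapsto\gamma(0)} A_*(X)\xrightarrow{(f^!,-i_*)}A_*(\tilde X)\oplus A_*(Y)\xrightarrow{j_*+f^*}A_*(\tilde Y)\to 0$$
is exact, where $K=\{\gamma\in\Ann P : i_*\gamma(0)=0\}/(t\cdot\Ann P)$.
\end{theorem}

\begin{proof}
The divisor $\tilde X$ is the complement of the zero section in $E=\cN_\Lambda$. Under Lemma \ref{homotopy}, pushforward from the zero section is multiplication by $P(t)$, by the self-intersection formula. Excision gives $A_*(\tilde X)$.

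By \eqref{euler}, the pushforward $A_*(E)\to A_*(\cD)$ is $\gamma\mapsto-t\gamma$. So $j_*+f^*$ is induced by the isomorphism
$$A_*(X)[t]\oplus A_*(Y)\to\cA(Y),\qquad(\gamma,\beta)\mapsto\beta-t\gamma.$$
The relations in Theorem \ref{main} are generated by the elements
$$\rho_\Lambda(t\eta)=tP(t)\eta,\qquad\rho_\Lambda(\alpha)=i_*\alpha+(P(t)-P(0))\alpha,$$
for $\eta\in A_*(X)[t]$ and $\alpha\in A_*(X)$. Dividing by the first kind gives $A_*(\tilde X)\oplus A_*(Y)$. There the second kind becomes $(-f^!\alpha,i_*\alpha)$. This proves exactness at the last two terms.

Now $f^!\alpha=0$ if and only if $(P(t)-P(0))\alpha=tP(t)\eta$ for some $\eta$. Putting $\gamma=\alpha-t\eta$, we get
\begin{equation}\label{kerf}
\ker f^!=\{\gamma(0) : \gamma\in A_*(X)[t],\ P(t)\gamma=P(0)\gamma(0)\}.
\end{equation}
If $i_*\gamma(0)=0$, then $P(0)\gamma(0)=i^!i_*\gamma(0)=0$. So the kernel of $(f^!,-i_*)$ consists of the $\gamma(0)$ with $\gamma\in\Ann P$ and $i_*\gamma(0)=0$. Finally, the elements of $\Ann P$ with $\gamma(0)=0$ form $t\cdot\Ann P$, because multiplication by $t$ is injective.
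\end{proof}

If $A_*(X)$ has no $a$-torsion, then $\Ann P=0$ and the sequence is short exact over $\Z$. After inverting $a$ it always splits. Indeed, $A_*(\tilde X)$ then becomes $\bigoplus_{m<d}A_*(X)t^m$, and the coefficient of $t^{d-1}$ in $f^!\alpha$ is $a\alpha$.

\subsection{The size of the kernel}

\begin{theorem}[Exponent of the kernel]\label{exponent}
Suppose that $X$ has affine stabilizers, and let $\alpha\in A_{\dim X-p}(X)$ satisfy $f^!\alpha=0$. Then $\alpha=0$ if $p=0$, and $a\ell^{p-1}\alpha=0$ if $p\ge1$. For given weights and $p\ge1$, no smaller positive integer kills the codimension $p$ part of $K$ for all smooth complex varieties $X\subset Y$.
\end{theorem}

\begin{proof}
By \eqref{kerf}, we have $\alpha=\gamma(0)$ with $P\gamma$ constant in $t$. Taking a homogeneous component, we may assume that $\gamma=\sum_{e=0}^p\gamma_et^e$ with $\gamma_e\in A_{\dim X-p+e}(X)$. The coefficient of $t^{p+d}$ in $P\gamma$ is $a\gamma_p$, so $a\gamma_p=0$. The group $A_{\dim X}(X)$ is free on the components of top dimension, as one sees by excision to global quotients. Hence $\gamma_p=0$. This settles $p=0$, and otherwise shows that $\deg\gamma\le m:=p-1$.

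Let $C$ be the polynomial ring over $\Z$ on symbols $c_e(N^w)$, where the $N^w$ are the homogeneous pieces of the weighted normal bundle. It acts on $A_*(X)$. Every weight $w$ divides $\ell$. Therefore, computing over $C\otimes\mathbb{Q}$, the expression
$$\frac{P(t)}{at^d}=\prod_w\sum_ec_e(N^w)(wt)^{-e}$$
is a polynomial in $(\ell t)^{-1}$ with coefficients in $C$ and constant term $1$. Write its inverse as $\sum_{e\ge0}b_e(\ell t)^{-e}$ with $b_e\in C$, and put $Q=\sum_{e=0}^mb_e(\ell t)^{m-e}$. Then, in $C[t]$,
$$QP=a\ell^mt^{m+d}+H\qquad\text{with }\deg H\le d-1.$$
Apply this identity to $\gamma$. Both $Q\cdot(P\gamma)$ and $H\gamma$ have degree less than $m+d$. The coefficient of $t^{m+d}$ therefore gives $a\ell^m\gamma(0)=0$.

For optimality, Example \ref{sharp} below gives a class of order $a\,a_\nu^{p-1}$ for each index $\nu$. The least common multiple of these orders is $a\ell^{p-1}$.
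\end{proof}

\begin{example}\label{sharp}
Fix $\nu$. Let $X$ be the product of a complex elliptic curve with $\p^{p-1}$, and let $h$ be the hyperplane class. Let $Y$ be the total space of a sum of $d$ line bundles on $X$, with weights $a_1,\dots,a_d$. Take the $\nu$-th bundle to be $\cO(1)$ and the others trivial. Then
$$P(t)=(h+a_\nu t)\prod_{e\ne\nu}a_et.$$
Choose a divisor class $\tau$ of order $a\,a_\nu^{p-1}$ on the elliptic curve, and put
$$\gamma=\tau\sum_{e=0}^{p-1}h^{p-1-e}(-a_\nu t)^e.$$
Since $h^p=0$, we have $P\gamma=\pm a\,a_\nu^{p-1}\tau\,t^{p+d-1}=0$. Under $A^*(Y)\cong A^*(X)$ we also have $i_*\gamma(0)=P(0)\gamma(0)=0$. Thus $\gamma(0)=\tau h^{p-1}\in A^p(X)$ lies in $K$, and it has order $a\,a_\nu^{p-1}$.

If we replace $Y$ by its projective completion, then $i_*$ becomes injective, while $f^*i_*\gamma(0)=j_*f^!\gamma(0)=0$. So $f^*$ can kill classes of the same order on a smooth projective variety.
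\end{example}

\section{Generalization to arbitrary centers}\label{arbsection}

The goal of this section is to prove the key sequence without regularity of the center, and to show that some hypothesis must remain. All stacks in this section have affine stabilizers. As in the proof of \cite[Theorem 6.1]{AO}, we compare two localization sequences. The main step is to show that their connecting maps are compatible. An induction over strata then avoids any global quotient assumption.

\subsection{Refined pullbacks}

Let $f:Y'\to Y$ be a morphism that is an isomorphism over $U=Y\smallsetminus X$, where $X$ is closed. For $T\to Y$ write $T'=T\times_YY'$.

\begin{definition}
A \emph{refined pullback} for $f$ is a collection of maps $\theta:A_r(T)\to A_r(T')$, for all representable $T\to Y$, with two properties. The maps commute with projective pushforward, flat pullback and refined Gysin maps of regular embeddings. They are the identity when $T$ maps into $U$.
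\end{definition}

Suppose that $Y$ is smooth and that $f^{-1}(U)$ is dense in $Y'$. Then a refined pullback exists. Working on one connected component of $Y$, we have that $Y'$ is of pure dimension $\dim Y$, and we put
\begin{equation}\label{diagonal}
\theta(\alpha)=\Delta_Y^!(\alpha\times[Y']).
\end{equation}
Here $\alpha\times[Y']$ is the flat pullback to $T\times Y'$. The diagonal $\Delta_Y$ is a representable local complete intersection morphism. Its refined Gysin maps are functorial and have the required compatibilities, by \cite[Theorem 2.1.12 and Section 5.1]{kresch}; see also \cite[Section 4]{Manolache}. Over $U$ the map \eqref{diagonal} is the identity, because the diagonal is a section of the projection.

We will use Kresch's extension of the excision sequence.

\begin{proposition}[{\cite[Sections 4.1--4.2, Proposition 4.2.1]{kresch}}]\label{extended}
Let $Z\subset T$ be closed, and suppose that $T^\circ=T\smallsetminus Z$ is a global quotient. There is a group $\underline A_r(T^\circ)$, depending only on $T^\circ$, and an exact sequence
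$$\underline A_r(T^\circ)\xrightarrow{\partial}A_r(Z)\to A_r(T)\to A_r(T^\circ)\to0.$$
\end{proposition}

We recall the construction. An element of $\underline A_r(T^\circ)$ is represented by a vector bundle $F\to T^\circ$ of some rank $e$ and finitely many pairs $(W_\nu,\varphi_\nu)$. Here $W_\nu\subset F$ is an integral closed substack of dimension $r+e+1$, the function $\varphi_\nu$ lies in $k(W_\nu)^*$, and $\sum\dv\varphi_\nu=0$. (Over a global quotient, auxiliary projective morphisms can be eliminated by means of a representation bundle, as in \cite[Remark 2.1.17]{kresch}.) In particular, $\underline A_r(T^\circ)=0$ if $\dim T^\circ\le r$.

To compute $\partial$, choose any projective $\pi:\bar T\to T$ that is an isomorphism over $T^\circ$, with a vector bundle $\bar F$ on $\bar T$ extending $F$. The sum of the divisors of the $\varphi_\nu$ on the closures $\bar W_\nu\subset\bar F$ is a cycle on $\bar F|_{\pi^{-1}Z}$. It gives a class on $\pi^{-1}Z$ by homotopy invariance, and $\partial$ is the pushforward of this class to $Z$.

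\begin{lemma}\label{boundary}
Let $\theta$ be a refined pullback. Let $T\to Y$ be representable and $Z\subset T$ closed. Suppose that $T^\circ=T\smallsetminus Z$ is a global quotient mapping into $U$, so that also $T'\smallsetminus Z'=T^\circ$. Then the connecting maps of $(T,Z)$ and $(T',Z')$ satisfy $\partial'=\theta\circ\partial$.
\end{lemma}

\begin{proof}
Represent an element of $\underline A_r(T^\circ)$ as above. If $(\bar T,\bar F)$ is used to compute $\partial$, its base change to $Y'$ can be used to compute $\partial'$. Since $\theta$ commutes with projective pushforward and flat pullback, we may replace $(T,Z)$ by $(\bar F,\bar F|_{\pi^{-1}Z})$ and shift $r$. So we may assume $W_\nu\subset T^\circ$. Let $\bar W_\nu\subset T$ and $W_\nu^\dagger\subset T'$ be the closures. We must show that
\begin{equation}\label{goal}
\theta\Big(\sum_\nu\dv_{\bar W_\nu}\varphi_\nu\Big)=\sum_\nu\dv_{W_\nu^\dagger}\varphi_\nu\qquad\text{in }A_r(Z').
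\end{equation}

Choose dense open substacks $W_\nu^\circ\subset W_\nu$ on which $\varphi_\nu$ is invertible, and put $B=Z\cup\bigcup_\nu(\bar W_\nu\smallsetminus W_\nu^\circ)$. Then $B'\smallsetminus Z'=B\smallsetminus Z$ is a global quotient of dimension at most $r$. By Proposition \ref{extended}, the map $A_r(Z')\to A_r(B')$ is injective. It therefore suffices to prove \eqref{goal} in $A_r(B')$. There we can treat each $\nu$ separately, so we drop the index.

Let $\Gamma\subset T\times\p^1$ and $\Gamma^\dagger\subset T'\times\p^1$ be the closures of the graph of $\varphi|_{W^\circ}$, and let $G=\Gamma\cup(Z\times\p^1)$. The classes $\theta[\Gamma]$ and $[\Gamma^\dagger]$ in $A_{r+1}(G')$ agree away from $Z'\times\p^1$. By excision,
$$\theta[\Gamma]=[\Gamma^\dagger]+\epsilon$$
for a class $\epsilon$ pushed forward from $Z'\times\p^1$.

The fibers of $G$ over $0$ and $\infty$ are closed in $B$. The Gysin maps of these two points thus define
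$$b=0^!-\infty^!:A_{r+1}(G)\to A_r(B),$$
and likewise $b':A_{r+1}(G')\to A_r(B')$. We have $\theta b=b'\theta$. The projective bundle formula for $Z'\times\p^1$ gives $b'\epsilon=0$. Finally, $b[\Gamma]=\dv_{\bar W}\varphi$ and $b'[\Gamma^\dagger]=\dv_{W^\dagger}\varphi$. These are the identities of cycles in \cite[Section 1.6]{fulton}, which can be checked on a smooth atlas. Hence $\theta(\dv_{\bar W}\varphi)=\dv_{W^\dagger}\varphi$ in $A_r(B')$.
\end{proof}

\subsection{The exact sequence}

\begin{theorem}[Arbitrary centers]\label{arbitrary}
Let $f:Y'\to Y$ be an isomorphism over $Y\smallsetminus X$ with a refined pullback $\theta$, and let $j:X'\to Y'$ be the inclusion. Then
$$A_r(X)\xrightarrow{(\theta,-i_*)}A_r(X')\oplus A_r(Y)\xrightarrow{j_*+\theta}A_r(Y')\to0$$
is exact. In particular, the key sequence is exact for the weighted blow-up of a smooth stack with affine stabilizers along any weighted center, with $f^!$ and $f^*$ given by \eqref{diagonal}.
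\end{theorem}

\begin{proof}
For closed substacks $X\subset Z\subset T\subset Y$, consider the commutative square
$$\begin{tikzcd}
A_r(Z) \arrow[r,"\iota_*"] \arrow[d,"\theta"] & A_r(T) \arrow[d,"\theta"]\\
A_r(Z') \arrow[r,"\iota'_*"] & A_r(T').
\end{tikzcd}$$
It depends only on the underlying closed subsets. The theorem says that it is a pushout for $(Z,T)=(X,Y)$. Pushout squares compose, and a nonempty reduced stack with affine stabilizers has a nonempty open substack that is a global quotient. By Noetherian induction, it suffices to prove that the square is a pushout when $T^\circ=T\smallsetminus Z$ is a global quotient.

Both horizontal maps have cokernel $A_r(T^\circ)$, and $\theta$ induces the identity on it. So $\iota'_*+\theta$ is surjective. Suppose that $\iota'_*\xi+\theta\beta=0$. Then $\beta$ vanishes on $T^\circ$, so $\beta=\iota_*\alpha$ for some $\alpha$, and $\iota'_*(\xi+\theta\alpha)=0$. By Proposition \ref{extended} and Lemma \ref{boundary}, we have $\xi+\theta\alpha=\partial'\omega=\theta\partial\omega$ for some $\omega\in\underline A_r(T^\circ)$. Since $\iota_*\partial\omega=0$, the pair $(\xi,\beta)$ is the image of $\partial\omega-\alpha$ under $(\theta,-\iota_*)$. So the square is a pushout.

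Now let $Y'=\tilde Y$ be a weighted blow-up. It is representable over $Y\times B\G_m$, so it has affine stabilizers. The exceptional divisor $\tilde X$ is Cartier, because $s$ is not a zero divisor in $R$, and it has the same support as $X'$. Its complement $Y\smallsetminus X$ is therefore dense in $\tilde Y$. If $Y$ is smooth, \eqref{diagonal} supplies $\theta$.
\end{proof}

\subsection{Two counterexamples}

We work over $\mathbb{C}$. The first example shows that there is no key sequence for an arbitrary center on an arbitrary variety.

\begin{example}\label{nodal}
Let $Y$ be an irreducible nodal plane cubic, and let $\tilde Y=\p^1$ be the ordinary blow-up of its node $X$. Then $\tilde X$ consists of two points, and $A_0(X)$, $A_0(Y)$ and $A_0(\tilde Y)$ are all isomorphic to $\Z$. A key sequence in dimension $0$ would have the form $\Z\to\Z^3\to\Z\to0$. No choice of maps makes this exact, even rationally.
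\end{example}

The second example explains why Theorem \ref{main} is stated for Chow groups when $Y$ is singular.

\begin{example}\label{operational}
In the total space of $\cO_{\p^2}(2)$, let $X$ be the union of the zero section and the graph of an equation of a smooth conic $Q$. So $X$ consists of two planes meeting along $Q$. Blow up $X\times0$ in $Y=X\times\A^1$ with weight $2$. This center is regular, and $\tilde Y=X\times[\A^1/\mu_2]$.

Each of the two components of $\tilde Y$ is smooth, with Chow ring $\Z[h,t]/(h^3,2t)$. The class $ht$ is nonzero. It restricts to zero on the smooth intersection $Q\times[\A^1/\mu_2]$, because $h$ has degree $2$ on $Q$. Apply the Mayer--Vietoris sequence \cite[Example 1.3.1]{fulton} to schemes over $\tilde Y$. It shows that the pair $(ht,0)$ glues to a class in the operational Chow ring $A^*_{op}(\tilde Y)$.

On the other hand, a class in $A^1_{op}(X)$ has the same degree on the two planes, as one sees by restricting it to $Q$. So any class coming from $A^*_{op}(Y)\oplus tA^*_{op}(X)[t]$ has the same coefficient of $ht$ on both components. Hence this group does not surject onto $A^*_{op}(\tilde Y)$.
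\end{example}

\begin{thebibliography}{KLWX25}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[ACLP26]{ACLP}
V.~Arena, A.~Cela, A.~Landi, and M.~Pernice, \emph{K-theory of weighted blowups}, arXiv:2607.22918.

\bibitem[AL26]{AL}
K.~Ascher and D.~Lee, \emph{Chow and cohomology rings of moduli stacks of plane quartics}, arXiv:2605.20045.

\bibitem[AO25]{AO}
V.~Arena and S.~Obinna, \emph{The integral Chow ring of weighted blow-ups}, with an appendix by D.~Abramovich, V.~Arena, and S.~Obinna, Algebra Number Theory \textbf{19} (2025); arXiv:2307.01459.

\bibitem[AQ24]{AQ}
D.~Abramovich and M.~H. Quek, \emph{Logarithmic resolution via multi-weighted blow-ups}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Article 15.

\bibitem[AS26]{AS}
V.~Arena and T.~D. Song, \emph{Logarithmic Hilbert schemes of curves as weighted blow-ups and their integral Chow rings}, arXiv:2605.17922.

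\bibitem[DLV21]{DLV}
A.~Di~Lorenzo and A.~Vistoli, \emph{Polarized twisted conics and moduli of stable curves of genus two}, preprint, 2021.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, Berlin, 1998.

\bibitem[GGG26]{GGG}
P.~Gallardo, J.~Gonz\'alez-Anaya, and J.~L. Gonz\'alez, \emph{The Chow ring of a wonderful compactification}, arXiv:2611.07507.

\bibitem[GS96]{GS}
H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996), 127--176.

\bibitem[Iwa09]{Iwanari}
I.~Iwanari, \emph{Integral Chow rings of toric stacks}, Int. Math. Res. Not. (2009), 4709--4725.

\bibitem[Kee92]{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

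\bibitem[KLWX25]{KLWX}
Q.~Kuang, Y.~Liu, R.~Webb, and W.~Xu, \emph{Stringy Chow rings and weighted blow ups}, arXiv:2502.00259.

\bibitem[Kre99]{kresch}
A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[Man12]{Manolache}
C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.

\bibitem[MM12]{MM}
A.~M. Musta\c{t}\u{a} and A.~Musta\c{t}\u{a}, \emph{The structure of a local embedding and Chern classes of weighted blow-ups}, J. Eur. Math. Soc. \textbf{14} (2012), 1739--1794.

\bibitem[QR21]{QR}
M.~H. Quek and D.~Rydh, \emph{Weighted blow-ups}, draft, \url{https://people.kth.se/~dary/weighted-blowups20220329.pdf}.

\bibitem[W{\l}o22]{Wlodarczyk}
J.~W{\l}odarczyk, \emph{Functorial resolution by torus actions}, preprint, 2022.

\end{thebibliography}

\end{document}
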